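\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\W{\mathrm{W}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\C{\mathbb{C}}
\def\Ch{\hat{\mathbb{C}}}
\def\dbar{\bar\partial}

\begin{document}

\title[The Inverse Problem for Divided-difference Operators]{The Inverse Problem of Nevanlinna Theory for Divided-difference Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D35; Secondary 30E05, 31A05, 39A70}
\keywords{Wilson operator, Askey-Wilson operator, pair index, defect relation, inverse problem}

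\begin{abstract}
The ordinary difference operator, the Wilson operator and the Askey-Wilson operator each have a defect relation, in which multiple points are replaced by pairs of neighbouring points where a function takes the same value. In 2006 Halburd and Korhonen asked which deficiencies and pair indices can be prescribed for a meromorphic function of finite order. We answer this question for the ordinary difference operator and for the Wilson operator, except when one deficiency equals $1$ and infinitely many are positive. The defect relation turns out to be the only restriction on the pair indices. We also characterize the truncated defects, which are subject to one further obstruction. For the Askey-Wilson operator we determine all possible deficiencies and truncated defects of functions of finite logarithmic order, with no exceptional case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
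\tableofcontents

\section{Introduction}

Halburd and Korhonen \cite{HK} discovered that Nevanlinna's defect relation has a counterpart for the difference operator. If $f$ is a meromorphic function of finite order which does not have period $c$, then
\[
\sum_{a\in\Ch}[\delta(a,f)+\pi_c(a,f)]\le 2,
\]
where the \textit{pair index} $\pi_c(a,f)$ measures how often $f(x)=f(x+c)=a$. Cheng and Chiang \cite{CC} developed the corresponding theory for the Wilson operator, and Chiang and Feng \cite{CF} did so for the Askey-Wilson operator. These two papers also introduce a truncated defect $\Theta$, which is the quantity behind their Picard theorems.

A defect relation raises the question whether it contains everything that can be said about the defects. For the derivative this is Nevanlinna's inverse problem, which Drasin \cite{Dr77} solved by functions that in general have infinite order. The difference theories concern functions of finite order, whose deficiencies are more restricted. Weitsman \cite{We} proved that $\sum\delta(a,f)^{1/3}<\infty$ for such functions. Drasin \cite{Dr87} proved that if $\sum\delta(a,f)=2$, then the non-zero deficiencies are rational and finite in number. Conversely, every finite rational system with sum $2$ occurs \cite{Ne}, and Eremenko \cite{Er86} realized all deficiencies less than $1$ which satisfy Weitsman's condition and have sum less than $2$.

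Halburd and Korhonen ended their paper by asking under what conditions a function of finite order can have prescribed deficiencies and pair indices at prescribed points \cite[\S4.1]{HK}. As far as we know, only particular examples have been available. Elliptic functions give equality in the defect relation \cite{HK}, and infinite products give a single value any Wilson defect in $[0,1]$ \cite[Example 5.9]{CC}.

We solve this problem, together with its Wilson analogue, for every system of deficiencies other than those which contain a $1$ and have infinitely many positive terms. That case is also left open in \cite{Er86}, where only the deficiencies are prescribed. We find that the pair indices can be chosen freely within the defect relation. The truncated defects cannot. As an example, let us require
\[
\delta(j,f)=\Theta(j,f)=2^{-j-1}\qquad\mbox{for }j=1,2,3,\ldots,
\]
which leaves $\frac32$ unused in the relation $\sum\Theta\le2$. Some function of finite order has, in addition, three other values with $\Theta=\frac12$. No function of finite order has, in addition, two other values with $\Theta=\frac34$. We show that obstructions of this kind are the only new ones.

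The classical constructions use Riemann surfaces and quasiconformal maps. They do not respect the additive structure of the plane, so they cannot produce exact coincidences $f(x)=f(x+c)$. We instead write $f=f_1/f_0$ and impose linear interpolation conditions on $(f_0,f_1)$ along long strings of points. We impose so many conditions that upper bounds for $f_0$ and $f_1$ determine all the Nevanlinna functions of $f$ asymptotically. A singular perturbation of the conditions then transfers pairs from one value to another.

Several tools are borrowed. We solve the interpolation problem by H\"ormander's method \cite{Ho}, with singular weights of the kind used by Berndtsson and Ortega Cerd\`a \cite{BO}; see \cite{EZ} for a recent use of weighted $\dbar$ estimates in a deficiency problem. Lemma~\ref{Perturb} is a form of the classical principle of small perturbations of biorthogonal systems. The proof of the obstruction adapts Eremenko's potential-theoretic treatment of functions with small ramification \cite{Er93}.

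The operators are defined in \S\ref{sec:Op}, and the theorems are stated in \S\ref{sec:Main}. In \S\ref{sec:Lemmas} we prove three lemmas on interpolation, and in \S\ref{sec:Strings} we construct the strings. The theorems are proved in \S\ref{sec:Proofs}, and \S\ref{sec:Disc} describes what remains open.

The following conventions are used throughout.
\begin{enumerate}[(i)]
\item $T(r,f)$, $m(r,a)$, $N(r,a)$ and $\delta(a,f)$ have their usual meanings \cite{Ha}.
\item For a function $\delta\ge0$ on $\Ch$, we write $\sum\delta$ for $\sum_{a\in\Ch}\delta(a)$, and we call $\{a:\delta(a)>0\}$ its \textit{support}.
\item $\langle h\rangle$ is the mean of a $2\pi$-periodic function $h$, and $\langle u\rangle_r$ is the mean of $u$ over the circle $|x|=r$.
\item $D(x;r)$ is an open disk. $\nabla^2$ is the Laplacian, taken in the sense of distributions.
\item For $Y=(y_0,y_1)\in\C^2$, $\|Y\|$ is the Euclidean norm, $\ell_\infty Y:=y_0$, and $\ell_aY:=(y_1-ay_0)/\sqrt{1+|a|^2}$ for $a\in\C$.
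\end{enumerate}

\section{The Operators and Their Counting Functions}
\label{sec:Op}

\begin{definition}
The symbol $\D$ stands for an operator
\[
(\D f)(x):=\frac{f(x^+)-f(x^-)}{x^+-x^-}
\]
of one of three kinds:
\begin{enumerate}[(i)]
\item the \textbf{\textit{ordinary difference operator}} $\Delta$, for which $x^\pm:=x\pm\frac12$;
\item the \textbf{\textit{Wilson operator}} $\D_\W$, for which $x^\pm:=(\sqrt x\pm\frac i2)^2$, where $-\frac\pi2<\arg\sqrt x\le\frac\pi2$;
\item the \textbf{\textit{Askey-Wilson operator}} $\D_q$, $0<|q|<1$, for which $x=\frac12(z+z^{-1})$ with $|z|\ge1$, and $x^\pm:=\frac12(q^{\pm1/2}z+q^{\mp1/2}z^{-1})$.
\end{enumerate}
In each case we put $\tau x:=(x^+)^+$.
\end{definition}

Outside bounded sets, $x\mapsto x^+$ and $x\mapsto x^-$ are mutually inverse bijections. As $x\to\infty$ we have $x^\pm\sim x$ in the first two cases, and $x^\pm\sim q^{\pm1/2}x$ in the third. The map $\tau$ is locally biholomorphic for large $|x|$, provided in the Wilson case that $x$ is off the negative axis. Bounded sets contribute $O(\ln r)$ to counting functions and will be disregarded.

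\begin{definition}
Let $f\notin\ker\D$ be a transcendental meromorphic function, and let $k_f(x)$ be its multiplicity at $x$. Let $c_f(x)\ge0$ be the order of the zero at $x^+$ of $\D f$ if $f(x)\ne\infty$, and of $\D(1/f)$ if $f(x)=\infty$. We denote by $N_\D(r,a)$ and $\widetilde N_\D(r,a)$ the integrated counting functions of the $a$-points of $f$ with the weights $c_f$ and $\max\{0,k_f-c_f\}$ respectively. The \textbf{\textit{pair index}} and the \textbf{\textit{truncated defect}} of $a$ are
\[
\vartheta_\D(a,f):=\liminf_{r\to\infty}\frac{N_\D(r,a)}{T(r,f)}
\quad\mbox{and}\quad
\Theta_\D(a,f):=1-\limsup_{r\to\infty}\frac{\widetilde N_\D(r,a)}{T(r,f)}.
\]
\end{definition}

Thus $\vartheta_\Delta$ is the index $\pi_1$ of \cite{HK}, and other shifts are reduced to this one by a dilation. For $\D_\W$ we obtain the quantities $\vartheta_\W$ and $\Theta_\W$ of \cite{CC}, and $\Theta_{\D_q}$ is the Askey-Wilson defect of \cite{CF}. Clearly $\delta(a,f)\le\Theta_\D(a,f)\le1$.

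If $\D\in\{\Delta,\D_\W\}$ and $f$ has finite order, then
\begin{equation}\label{DR}
\sum_{a\in\Ch}[\delta(a,f)+\vartheta_\D(a,f)]\le2
\quad\mbox{and}\quad
\sum_{a\in\Ch}\Theta_\D(a,f)\le2,
\end{equation}
by \cite[Corollary 2.6]{HK} and \cite[Theorems 3.1, 3.2 and Lemma 5.3]{CC}. The second relation also holds for $\D_q$ when $f$ has finite logarithmic order, that is, when $T(r,f)=O((\ln r)^p)$ for some $p$ \cite{CF}.

\begin{remark}
The two relations lead to different inverse problems, because $c_f$ can exceed $k_f$. For $\D_\W$ and $f(x)=x+1/\cosh(2\pi\sqrt x)$, we have $c_f=2$ at the poles and $c_f=0$ elsewhere. The first sum in \eqref{DR} is then $2$, and the second is $1$. Hence the comparison of the two sums in \cite[Corollary 3.3]{CC} should be read with $\min\{c_f,k_f\}$ in place of $c_f$. We do not use that comparison.
\end{remark}

For a pair $F=(f_0,f_1)$ of entire functions, put
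\[
C_F(x):=\frac{\det(F(x^-),F(x^+))}{x^+-x^-}.
\]
This expression is symmetric in $x^+$ and $x^-$, so it is entire. If $f=f_1/f_0$, then $(\D f)(x)=C_F(x)/(f_0(x^-)f_0(x^+))$. Writing $F=gF_0$, where $g$ is entire and $F_0$ has no zeros, we obtain
\begin{equation}\label{Cas}
\operatorname{ord}_{x^+}C_F=c_f(x)+\operatorname{ord}_xg+\operatorname{ord}_{\tau x}g.
\end{equation}
The number $c_f(x)$ is the order of contact at $x$ of $f$ and $f\circ\tau$ as maps into $\Ch$. It does not change when $f$ is followed by a M\"obius transformation.

\section{Main Results}
\label{sec:Main}

A function $\delta:\Ch\to[0,1]$ will be called \textbf{\textit{exceptional}} if it takes the value $1$ and has infinite support. It will be called \textbf{\textit{admissible}} if either
\begin{itemize}
\item $\sum\delta<2$ and $\sum\delta^{1/3}<\infty$, or
\item $\sum\delta=2$, and $\delta$ has finite support and rational values.
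\end{itemize}
By the theorems of Weitsman and Drasin quoted above, $\delta(\cdot,f)$ is admissible whenever $f$ has finite order. Our first theorem answers the question of Halburd and Korhonen.

\begin{theorem}\label{ThmPair}
\textup{(Inverse problem for pair indices)}
Let $\D\in\{\Delta,\D_\W\}$. Let $\delta:\Ch\to[0,1]$ be non-exceptional, and let $\vartheta:\Ch\to[0,\infty)$. There is a transcendental meromorphic function $f\notin\ker\D$ of finite order such that
\begin{equation}\label{Goal1}
\delta(a,f)=\delta(a)\quad\mbox{and}\quad\vartheta_\D(a,f)=\vartheta(a)\qquad\mbox{for all }a\in\Ch
\end{equation}
if and only if $\delta$ is admissible and $\sum(\delta+\vartheta)\le2$.
\end{theorem}

For the truncated defects there is a third condition.

\begin{theorem}\label{ThmTrunc}
\textup{(Inverse problem for truncated defects)}
Let $\D\in\{\Delta,\D_\W\}$, and let $\delta,\Theta:\Ch\to[0,1]$ with $\delta$ non-exceptional. There is a transcendental meromorphic function $f\notin\ker\D$ of finite order such that
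\begin{equation}\label{Goal2}
\delta(a,f)=\delta(a)\quad\mbox{and}\quad\Theta_\D(a,f)=\Theta(a)\qquad\mbox{for all }a\in\Ch
\end{equation}
if and only if the following hold:
\begin{enumerate}[(i)]
\item $\delta$ is admissible;
\item $\delta\le\Theta$ and $\sum\Theta\le2$;
\item if $\sum\Theta=2$ and $\delta$ has infinite support, then $\Theta(a)>\delta(a)$ for at least three values $a$.
\end{enumerate}
\end{theorem}

When $\sum\delta<2$, the proofs give $T(r,f)\sim r^\rho$ for any sufficiently large non-integer $\rho$, and the limits defining the prescribed quantities exist. The necessity of (iii) is contained in the next theorem.

\begin{theorem}\label{ThmObs}
\textup{(The two-value obstruction)}
Let $\D\in\{\Delta,\D_\W\}$, and let $f\notin\ker\D$ be a transcendental meromorphic function of finite order $\sigma$ with $\sum_a\Theta_\D(a,f)=2$. If $\Theta_\D(a,f)>\delta(a,f)$ for at most two values $a$, then $f$ has at most $2+\max\{1,2\sigma\}$ deficient values.
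\end{theorem}

If at most one value is to be deficient, then the function can grow almost as slowly as a rational function. This holds for all three operators.

\begin{theorem}\label{ThmSlow}
\textup{(Functions of slow growth)}
Let $\D\in\{\Delta,\D_\W,\D_q\}$, let $\phi(r)\to\infty$ as $r\to\infty$, and let $\delta:\Ch\to[0,1]$ vanish outside one point.
\begin{enumerate}[(i)]
\item If $\vartheta\ge0$ and $\sum(\delta+\vartheta)\le2$, then \eqref{Goal1} holds for some transcendental meromorphic function $f\notin\ker\D$ with $T(r,f)=O(\phi(r)\ln r)$.
\item If $\delta\le\Theta\le1$ and $\sum\Theta\le2$, then the same is true of \eqref{Goal2}.
\end{enumerate}
\end{theorem}

A function of order zero has at most one deficient value \cite[Chapter 4]{Ha}. Together with \eqref{DR}, this gives the following consequence.

\begin{corollary}
\textup{(Inverse problem for the Askey-Wilson operator)}
Let $\D=\D_q$ and $\delta,\Theta:\Ch\to[0,1]$. Then \eqref{Goal2} holds for some transcendental meromorphic function $f\notin\ker\D_q$ of finite logarithmic order if and only if $\delta$ vanishes outside one point, $\delta\le\Theta$ and $\sum\Theta\le2$.
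\end{corollary}

\section{Lemmas on Interpolation}
\label{sec:Lemmas}

\begin{definition}
A \textbf{\textit{profile}} consists of a function $H(r)$ and continuous $2\pi$-periodic functions $h$ and $h_a\ge0$, $a\in\Ch$, with $h_ah_b=0$ for $a\ne b$. We require one of the following:
\begin{enumerate}[(a)]
\item $H(r)=r^\rho$ with $\rho>0$, and $\D\in\{\Delta,\D_\W\}$;
\item $H$ is non-negative, continuous and non-decreasing, $H(2r)\sim H(r)$, $\ln r=o(H(r))$, and $h$ and the $h_a$ are constant.
\end{enumerate}
The \textbf{\textit{space of the profile}} is the space $\E$ of entire maps $F:\C\to\C^2$ such that, for each $a\in\Ch$,
\[
\ln|\ell_aF(re^{it})|\le[h(t)-h_a(t)+o(1)]H(r)
\]
as $r\to\infty$, uniformly in $t$. A weighted set of points has \textbf{\textit{density}} $s$ if its integrated counting function is $(s+o(1))H(r)$. Lower density is defined correspondingly.
\end{definition}

Densities are unchanged by the maps $x\mapsto x^\pm$. Only countably many $h_a$ are non-zero, and the conditions for two values of $a$ imply $\ln\|F\|\le(h+o(1))H$. Hence $\E$ is a Fr\'echet space with countably many seminorms of the form $\sup|\ell_aF|e^{-(h-h_a+1/k)H}$. We shall use the continuous norm
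\[
\|F\|_0:=\sup\|F\|e^{-(h+1)H},
\]
which controls $F$ on every compact set.

The first lemma shows that if there are enough pairs, then the upper bounds defining $\E$ are attained in the mean.

\begin{lemma}\label{Saturate}
Consider a profile with $\langle h\rangle=1$ and $\langle h_a\rangle=\delta(a)$, where $\sum\delta<2$. Let $F=(f_0,f_1)\in\E$ with $C_F\not\equiv0$, and let $f=f_1/f_0$. Suppose that the points of $\C$, weighted by $c_f$, have lower density at least $2-\sum\delta$. Then they have density $2-\sum\delta$, and
\[
T(r,f)\sim H(r),\qquad m(r,a)=(\delta(a)+o(1))H(r)\quad\mbox{for all }a\in\Ch.
\]
\end{lemma}

\begin{proof}
Fix $a$ and a sequence $r_k\to\infty$. Since $C_F\not\equiv0$, we have $\ell_aF\not\equiv0$. The subharmonic functions
\[
\frac{\ln\|F(r_ky)\|}{H(r_k)}\quad\mbox{and}\quad\frac{\ln|\ell_aF(r_ky)|}{H(r_k)}
\]
are locally bounded above, and their means over the unit circle are bounded below. Along a subsequence they therefore converge in $L^1_{\rm loc}$ to subharmonic functions $U$ and $u$, and their circle means converge as well. On the unit circle,
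\begin{equation}\label{Lim}
U\le h,\qquad u\le h-h_a,\qquad U\le\max\{u,h-h_b\}\quad\mbox{for }b\ne a.
\end{equation}

For $|y|=1$ put $\Phi(y):=\limsup_k\ln|C_F(r_ky)|/H(r_k)$. For every $b$ and all large $|x|$ we have
\[
|C_F(x)|\le|\ell_bF(x^-)|\,\|F(x^+)\|+|\ell_bF(x^+)|\,\|F(x^-)\|.
\]
In case (a), $(r_ky)^\pm/r_k\to y$. In case (b) these points stay bounded, and $U$ and $u$ are constant because they are bounded above. In both cases Hartogs' lemma gives $\Phi\le U+\min\{u,h-h_b\}$ for all $b$. At most one $h_b$ is non-zero at any point, so
\begin{equation}\label{Phi}
\Phi\le U+\min\Big\{u,\,h-\sum_bh_b\Big\}\le2h-\sum_bh_b.
\end{equation}
By the hypothesis, \eqref{Cas}, Jensen's formula and Fatou's lemma,
\[
2-\sum\delta\le\liminf_k\frac{N(r_k,1/C_F)}{H(r_k)}\le\limsup_k\frac{N(r_k,1/C_F)}{H(r_k)}\le\langle\Phi\rangle_1\le2-\sum\delta.
\]
Thus equality holds in \eqref{Phi} almost everywhere on the circle. This means that $U=h$ and $u\ge h-\sum h_b$ almost everywhere. Where $h_b>0$ for some $b\ne a$, \eqref{Lim} then gives $u=h$. Hence $u=h-h_a$ almost everywhere on the circle.

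The sequence $r_k$ was arbitrary. Therefore the zeros of $C_F$ have density $2-\sum\delta$, and
\[
\langle\ln\|F\|\rangle_r\sim H(r),\qquad\langle\ln|\ell_aF|\rangle_r=(1-\delta(a)+o(1))H(r).
\]
By \eqref{Cas}, the weights $c_f$ have density $2-\sum\delta$, and the common factor $g$ of $f_0$ and $f_1$ satisfies $N(r,1/g)=o(H(r))$. Up to bounded terms, $T(r,f)=\langle\ln\|F\|\rangle_r-N(r,1/g)$ and $m(r,a)=\langle\ln\|F\|-\ln|\ell_aF|\rangle_r$. The lemma follows.
\end{proof}

\begin{definition}
A \textbf{\textit{system of conditions}} is a locally finite set $P\subset\C$ together with a submodule $L_p\subset\mathcal O_p^2$ of finite codimension for each $p\in P$. Here $\mathcal O_p$ is the ring of holomorphic germs at $p$. A \textbf{\textit{solution}} is an element of $\E$ whose germ at each $p\in P$ lies in $L_p$. The system is \textbf{\textit{solvable}} if it has two solutions $F$, $G$ with $\det(F,G)\not\equiv0$.
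\end{definition}

A solvable system has the following \textit{jet property}: for each $p\in P$, any finite jet at $p$ is attained by an element of $\E$ which satisfies the conditions at all other points of $P$. To see this, represent the jet by a polynomial map $J$, and write $J=\alpha F+\beta G$ with $\alpha$ and $\beta$ meromorphic. Replace $\alpha$ and $\beta$ by sufficiently long partial sums of their Laurent series at $p$. The resulting map is entire, has the given jet, and satisfies the other conditions. It belongs to $\E$ because $\ln r=o(H(r))$.

\begin{lemma}\label{Generic}
Suppose that a system is solvable and that each $L_p$ contains a germ which does not vanish at $p$. Then there is a solution $F$ with $C_F\not\equiv0$ and $F(p)\ne0$ for all $p\in P$.
\end{lemma}

\begin{proof}
Choose $p_0$ of large modulus with $p_0,\tau p_0\notin P$, and add the conditions $f_0(p_0)=0$ and $f_1(\tau p_0)=0$. Multiplication by $(x-p_0)(x-\tau p_0)$ shows that the enlarged system is solvable. Its solutions form a Fr\'echet space. By the jet property, those vanishing at a given point of the enlarged set $P$ form a proper closed subspace. Baire's theorem gives a solution $F$ which vanishes at none of these points. Then $C_F(p_0^+)\ne0$.
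\end{proof}

The last lemma allows us to alter infinitely many conditions at once.

\begin{lemma}\label{Perturb}
\textup{(Lemma on perturbation of conditions)}
Given a solvable system, choose a basis of the annihilator of each $L_p$, and list all these functionals as $\lambda_1,\lambda_2,\ldots$. There are numbers $\eta_n>0$ with the following property. If $\lambda_n'$ are linear functionals on $\E$ such that
\[
|\lambda_n'(E)-\lambda_n(E)|\le\eta_n\|E\|_0\qquad\mbox{for all }E\in\E,
\]
then there are $F',G'\in\E$ with $\det(F',G')\not\equiv0$ on which all the $\lambda_n'$ vanish.
\end{lemma}

\begin{proof}
Let $F$, $G$ be solutions with $\det(F,G)(x_0)\ne0$, and let $0<\varepsilon<\frac12$. The jet property gives $E_n\in\E$ with $\lambda_n(E_n)=1$ and $\lambda_k(E_n)=0$ for $k\ne n$. Choose $\eta_n$ so that $\sum\eta_n\|E_n\|_0\le\varepsilon$ and $\sum\eta_nE_n$ converges absolutely in every seminorm. Put
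\[
KE:=\sum_n[\lambda_n'(E)-\lambda_n(E)]E_n.
\]
Then $\|KE\|_0\le\varepsilon\|E\|_0$, and each seminorm of $KE$ is at most a constant times $\|E\|_0$. Hence $F':=\sum_{k\ge0}(-K)^kF$ converges in $\E$, and
\[
\lambda_n'(F')=\lambda_n(F'+KF')=\lambda_n(F)=0.
\]
Define $G'$ in the same way. Since $\|F'-F\|_0\le2\varepsilon\|F\|_0$, and likewise for $G$, we have $\det(F',G')(x_0)\ne0$ if $\varepsilon$ was chosen small enough.
\end{proof}

\section{Construction of Strings}
\label{sec:Strings}

\begin{definition}
A \textbf{\textit{string}} with label $a\in\Ch$, length $l$ and multiplicity $m$ consists of \textbf{\textit{sites}} $p,\tau p,\ldots,\tau^{l-1}p$, at each of which $\tau$ is locally biholomorphic. It imposes the condition that $\ell_aF$ vanish to order at least $m$ at every site. In densities each site has weight $m$. We fix local coordinates $\zeta$ centered at the sites such that $\zeta\circ\tau=\zeta$ from each site to the next. A family of strings is \textbf{\textit{thin}} if all multiplicities are $1$, and \textbf{\textit{thick}} if they tend to infinity.
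\end{definition}

Throughout this section, $\delta,\theta:\Ch\to[0,\infty)$ and $M>0$ satisfy
\begin{equation}\label{Data}
\sum(\delta+\theta)=2M,\qquad\delta+\theta\le M,\qquad\theta\not\equiv0.
\end{equation}
We are also given a countable set of \textit{types}. Each type $i$ has a label $a(i)$ and a number $\theta_i>0$, and $\sum_{a(i)=a}\theta_i=\theta(a)$ for all $a$. We consider two cases.
\begin{enumerate}[(A)]
\item $\D\in\{\Delta,\D_\W\}$; either $\delta<M$ everywhere or $\delta$ has finite support; and
\begin{equation}\label{Root}
\sum_{\delta(a)>0}\Big(\frac{\delta(a)}{\delta(a)+\theta(a)}\Big)^{1/2}<\infty.
\end{equation}
\item $M=1$, $\delta$ vanishes outside one point, and a function $\phi(r)\to\infty$ is given.
\end{enumerate}

\begin{proposition}\label{Strings}
In both cases there are a profile with $\langle h\rangle=M$ and $\langle h_a\rangle=\delta(a)$, and families $Z_i$ of strings with label $a(i)$, with the following properties. The union of the $Z_i$ can be chosen thin, and it can be chosen thick.
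\begin{enumerate}[(i)]
\item All sites are distinct, and the strings together impose a solvable system.
\item $Z_i$ has density $\theta_i$, and the last sites of its strings have density $0$.
\item For each set $J$ of types there is an entire function $g\not\equiv0$, vanishing at all sites of these types, with $\ln|g(re^{it})|\le[h^*(t)+o(1)]H(r)$. Here $h^*$ is continuous, and is constant in case \textup{(B)}. Its mean is $\sum_{i\in J}\theta_i$ for thin strings and $0$ for thick strings.
\end{enumerate}
In case \textup{(A)} we can take $H(r)=r^\rho$ for any sufficiently large non-integer $\rho$. In case \textup{(B)} the profile is of kind \textup{(b)}, with $H(r)=O(\phi(r)\ln r)$.
\end{proposition}

\subsection{A problem on the real line}

The profile in case (A) comes from the following lemma.

\begin{lemma}\label{Pattern}
In case \textup{(A)} there are continuous functions $h_a,n_a\ge0$ on $\mathbb R$ and a measure $\mu\ge0$, all supported in one bounded interval, such that
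\begin{enumerate}[(i)]
\item $h_ah_b=0$ for $a\ne b$, and no point lies in three of the closed supports $K_a$ of the functions $h_a+n_a$;
\item $h_a''+h_a+n_a\le\mu$ for all $a$;
\item $\int h_a=\delta(a)$, $\int n_a=\theta(a)$ and $\mu(\mathbb R)=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a collection satisfying (i), (ii) and $2\mu(\mathbb R)=\sum_a\int(h_a+n_a)$ a \textit{pattern}. Patterns can be multiplied by positive numbers and placed side by side.

\textit{Step 1: patterns from words.} Fix a smooth even function $\beta\ge0$ supported in $[-1,1]$ with $\int\beta(s)\cos s\,ds=1$, and let $\kappa:=\int\beta$. Let $b,a_1,\ldots,a_n,c$ be a word in which neighbouring letters are distinct points of $\Ch$. If $n=0$, then $n_b=n_c=\mu=\beta$ is a pattern.

If $n\ge1$, let $y$ be the convolution of $\beta$ with the function equal to $\sin s$ on $[0,n\pi]$ and to $0$ elsewhere. Then $y(s)=\sin s$ on $[1,n\pi-1]$, and $|y|$ is a sum of $n$ successive humps $y_1,\ldots,y_n$. Let $\mu_0:=\beta(s)\,ds$ and $\mu_n:=\beta(s-n\pi)\,ds$, and for $0<k<n$ let $\mu_k$ be the unit mass at $k\pi$. Then
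\[
y_k''+y_k=\mu_{k-1}+\mu_k.
\]
Assign $y_k$ to $h_{a_k}$, assign $\beta(s)$ to $n_b$ and $\beta(s-n\pi)$ to $n_c$, and put $\mu:=\sum\mu_k$. Each $\mu_k$ is used by exactly two distinct letters, so this is a pattern. Note that $\int y_k$ is the total mass of $\mu_{k-1}+\mu_k$.

\textit{Step 2: $\delta+\theta$ has finite support.} Form a graph with a white vertex labelled $a$ whenever $\delta(a)>0$, and a black vertex labelled $a$ whenever $\theta(a)>0$. Call $\delta(a)$, respectively $\theta(a)$, the size of the vertex. We choose edges with positive weights so that the \textit{degree} of each vertex, that is, the sum of the weights at it, equals its size.

If $\delta(b)+\theta(b)=M$ for some $b$, join each vertex labelled $b$ to each vertex with another label. As weight take the product of the two sizes divided by $M$.

Otherwise, join all vertices with different labels, and first give each edge the same small weight. After subtracting the resulting degrees from the sizes, each label still has less than half of the total. Arrange the remaining sizes as arcs filling a circle, with arcs of the same label adjacent. Antipodal points then have different labels. Add to the weight of each edge the length of the part of one of its arcs which is antipodal to the other.

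In both cases the graph is connected and has a black vertex. Consider the non-negative weightings of its edges whose degrees are the numbers $\int h_a$, $\int n_a$ of some pattern. They form a convex cone. By Step 1, it contains the weighting given by any walk with black ends and white interior vertices, where the first and last steps have weight $\kappa$ and the others have weight $1$. So it contains the indicator of each edge with a black end. For an edge with two white ends, walk to it from a nearest black vertex, go back and forth along it many times, and return. This shows that its indicator lies in the closure of the cone. The closure is thus the whole orthant. By convexity the cone contains every strictly positive weighting, including the one chosen above.

\textit{Step 3: $\delta+\theta$ has infinite support.} Now at most one value satisfies $\delta+\theta=M$. Let $S$ be the support of $\delta+\theta$ with a large finite set removed, and let $\varepsilon:=\sum_S(\delta+\theta)$. We construct a pattern which accounts for $S$ and uses the amount $\varepsilon$ of one other value $b$.

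Suppose first that $\delta<M$ everywhere. Choose $b\notin S$ with $\theta(b)>0$, taking the value with $\delta+\theta=M$ if there is one. Fix smooth functions $\beta_0,\beta_1\ge0$ with integral $1$ and compact support in $(0,1)$, such that $|\beta_0''|+\beta_0\le C\beta_1$. For $a\in S$ put $t_a:=\delta(a)+\theta(a)$. By \eqref{Root}, there are summable lengths $L_a\in(0,1]$ with $L_a^2\ge C\delta(a)/t_a$ and $t_a/L_a\to0$. On an interval of length $L_a$ put
\[
h_a(s):=\frac{\delta(a)}{L_a}\beta_0\Big(\frac s{L_a}\Big),\qquad
n_b=\mu:=\frac{t_a}{L_a}\beta_1\Big(\frac s{L_a}\Big),\qquad
n_a:=\mu-h_a''-h_a.
\]
Then $n_a\ge0$ and $\int n_a=\theta(a)$. Placed side by side, these form a pattern with $\int n_b=\varepsilon$. The function $n_b$ is continuous because $t_a/L_a\to0$.

Suppose next that $\delta(b)=M$. Then we may assume that $\delta=0$ on $S$. For $a\in S$ choose continuous functions $\gamma_a\ge0$ with disjoint supports in $[0,1]$, with integrals $\theta(a)/2$ and with a continuous sum $\gamma$. Put $n_a(s):=\gamma_a(s)+\gamma_a(s-\pi)$ and $\mu:=\sum_Sn_a$, and let $h_b(s):=\int_0^\pi\gamma(s-t)\sin t\,dt$. Then $h_b''+h_b=\mu$, and we have a pattern with $\int h_b=\varepsilon$.

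In both cases, if the removed finite set is large enough, the remaining data satisfy \eqref{Data} with $M-\varepsilon$ in place of $M$. Step 2 applies to them.
\end{proof}

\subsection{Proof of Proposition~\ref{Strings} in case (A)}

\textit{Step 1: the profile.} Let $\rho>3$ be a non-integer such that $2\pi\rho$ exceeds the length of the interval in Lemma~\ref{Pattern}. Replace $h_a(s)$ by $2\pi\rho\,h_a(\rho t)$, extended with period $2\pi$, and treat $n_a$ and $\mu$ in the same way. Since $\rho$ is not an integer, the equation $h+\rho^{-2}h''=\mu$ has a continuous periodic solution $h$. We have $\langle h\rangle=M$, $\langle h_a\rangle=\delta(a)$ and $\langle n_a\rangle=\theta(a)$.

List the support of $\delta+\theta$ as $a_1,a_2,\ldots$; it has at least two points. We write $j$ for $a_j$ in subscripts. For $x=re^{it}$ put
\[
U:=r^\rho h(t),\qquad v_j:=r^\rho h_j(t),\qquad w_j:=\frac{\rho^2}{2\pi}r^{\rho-2}n_j(t).
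\]
Then $\int_{|x|<r}w_j=\rho\,\theta(a_j)r^\rho$, and
\begin{equation}\label{Sub}
\nabla^2U\ge0,\qquad\nabla^2(U-v_j)\ge2\pi w_j.
\end{equation}

A sufficiently short arc meets at most two of $K_1,\ldots,K_j$. Hence, if $2<R_1<R_2<\cdots$ increase fast enough, each disk of radius $1$ meets at most two of the sets
\[
S_j:=\{re^{it}:r\ge R_j,\ t\in K_j\}.
\]
A further lower bound for $R_j$, depending only on $a_1,\ldots,a_j$, will be imposed in Step 4. Choose smooth radial functions $0\le\chi_j\le1$, equal to $0$ for $r\le R_j$ and to $1$ for large $r$. We let them vary so slowly with $\ln r$ that
\begin{equation}\label{Cut}
|2\chi_j'\,\partial_rv_j+v_j\nabla^2\chi_j|\le r^{\rho-2}/j.
\end{equation}

\textit{Step 2: the strings.} Divide the plane into unit squares $Q$ with centers $x_Q$. Let $l_Q:=\lfloor\ln|x_Q|\rfloor$, and let $m_Q:=1$ in the thin case and $m_Q:=l_Q$ in the thick case. For the label $a_j$ we use the squares such that $|x_Q|\ge R_j'$ and $w_j>0$ on $D(x_Q;2|x_Q|^{3/4})$, where $R_j'$ is large. For each type $i$ with $a(i)=a_j$, start
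\[
\Big\lfloor\frac{\theta_i}{\theta(a_j)}\cdot\frac{w_j(x_Q)}{l_Qm_Q}\Big\rfloor
\]
strings of length $l_Q$ and multiplicity $m_Q$ in each such square. Choose the initial points off the negative axis and so that all sites are distinct. The sites lie within $O(|x_Q|^{1/2}\ln|x_Q|)$ of $x_Q$.

Rounding loses a weight $O(\ln^2r)$ per square. In the unused squares $w_j=o(r^{\rho-2})$, by the uniform continuity of $n_j$. So in every sector the weight of $Z_i$ in $|x|<r$ equals the integral of $\theta_iw_j/\theta(a_j)$ up to $o(r^\rho)$. Since $l_Q\to\infty$, this proves (ii).

For large $R_j'$, the weight of $Z_i$ in $|x|<r$ is at most $C\theta_ir^\rho$ for all $r$, with $C$ independent of $i$. By dominated convergence, the sites of any set of types, each counted once, have an angular density of order $\rho$. It is zero in the thick case. For a sequence with an angular density of non-integer order $\rho$, the canonical product $g$ satisfies $\ln|g(re^{it})|\le[h^*(t)+o(1)]r^\rho$, where $h^*$ is continuous and $\langle h^*\rangle=\lim r^{-\rho}N(r,1/g)$ \cite[Chapter II]{Le}. This proves (iii).

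\textit{Step 3: the weights.} Let $\Lambda(y):=\ln|y|+\frac12(1-|y|^2)$ for $|y|\le1$, and $\Lambda(y):=0$ otherwise. Then $\Lambda\le0$, and $\nabla^2\Lambda$ is at least $-2$ times the indicator of the unit disk. Put
\[
k_j(x):=\sum_pm_p\,\Lambda\Big(\frac{x-p}{|p|^{3/4}}\Big),
\]
where $p$ runs over the sites with label $a_j$ and $m_p$ is the multiplicity. For large $R_j'$, the support of $k_j$ lies in $S_j\cap\{\chi_j=1\}$. The sites contributing at $x$ come from squares within distance $(1+o(1))r^{3/4}$ of $x$. Their total weight is therefore at most $\pi r^{3/2}[w_j(x)+o(r^{\rho-2})]$, and so
\[
\nabla^2k_j\ge-2\pi\chi_jw_j-o(r^{\rho-2}).
\]
The error here is at most $r^{\rho-2}/j$ everywhere if $R_j'$ is large. Combining this with \eqref{Sub} and \eqref{Cut}, whose left-hand side has compact support, we get
\[
\nabla^2(U-\chi_jv_j+k_j)\ge-e(r)\qquad\mbox{for all }j,
\]
with one continuous function $0\le e(r)=o(r^{\rho-2})$.

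Let $A$ be a large constant, and let $\psi$ be a radial solution of $\nabla^2\psi=e(r)+A(1+r)$. Then $\psi=o(r^\rho)$, because $\rho>3$. Define
\[
\varphi_0:=U+\psi+\ln|x|,\qquad\varphi_j:=\varphi_0-\chi_jv_j+k_j.
\]
We have $\nabla^2\varphi_j\ge A(1+r)$. Also $\varphi_j\le\varphi_0$, with equality outside $S_j$.

\textit{Step 4: solvability.} For $x$ different from $0$ and from the sites, define a Hermitian norm on $\C^2$ by
\[
|Y|_x^2:=\|Y\|^2e^{-2\varphi_0}+\sum_{j\ge1}2^{-j}|\ell_jY|^2e^{-2\varphi_j},
\]
and let $|\cdot|_*$ be the dual norm. Let $B$ be a disk of radius $1$. Choose $j<j'$ to include the indices of the sets $S_k$ which meet $B$, filling up with $1$ or $2$ if necessary. On $B$ the form $|Y|_x^2$ is within a factor $C_B$ of
\begin{equation}\label{Split}
|\ell_jY|^2e^{-2\varphi_j}+|\ell_{j'}Y|^2e^{-2\varphi_{j'}},
\end{equation}
where $C_B$ depends only on $j,j',a_j,a_{j'}$. If the $R_j$ increase fast enough, then $C_B^2\le C(1+|x|)$ on $B$, with $C$ independent of $B$ and $A$.

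For a scalar test function $\xi$ and a weight with $\nabla^2\varphi\ge k$, where $k\ge0$ is continuous, we have
\[
\int|\dbar\xi|^2e^{2\varphi}\ge\frac12\int k|\xi|^2e^{2\varphi}.
\]
This is the basic inequality of \cite[Chapter 4]{Ho}. It follows by integration by parts for smooth $\varphi$, and by mollification in general.

Now let $\xi$ be a test function with values in the dual of $\C^2$. If it is supported in $B$, write $\xi=\xi_1\ell_j+\xi_2\ell_{j'}$. The form dual to \eqref{Split} is $|\xi_1|^2e^{2\varphi_j}+|\xi_2|^2e^{2\varphi_{j'}}$, so
\[
\int|\dbar\xi|_*^2\ge\frac A{2C}\int|\xi|_*^2.
\]
For general $\xi$, take smooth real functions $\omega_B$, supported in a lattice of unit disks, with $\sum\omega_B^2=1$ and $\sum|\dbar\omega_B|^2\le C'$. Applying the last inequality to each $\omega_B\xi$ and summing, we get
\[
\frac A{2C}\int|\xi|_*^2\le2\int|\dbar\xi|_*^2+2C'\int|\xi|_*^2.
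\]
For large $A$ this gives $\int|\xi|_*^2\le\int|\dbar\xi|_*^2$. By the Hahn-Banach and Riesz theorems, for each $Y$ with $\int|Y|_x^2<\infty$ there is then an $X$ with $\dbar X=Y$ and $\int|X|_x^2<\infty$.

Let $\chi$ be smooth, supported in $D(0;1)$ and equal to $1$ near $0$. Given $Y_0\in\C^2$, solve $\dbar X=(\dbar\chi)Y_0$ in this way. Then $F:=\chi Y_0-X$ is entire. The term $\ln|x|$ in $\varphi_0$ forces $X(0)=0$, so $F(0)=Y_0$. Near a site $p$ with label $a_j$ we have $e^{-2\varphi_j}\ge c|x-p|^{-2m_p}$ with $c>0$, so $\ell_jF$ vanishes there to order at least $m_p$. The sub-mean value inequality on unit disks gives $\ln\|F\|\le U+o(r^\rho)$ and $\ln|\ell_jF|\le U-v_j+o(r^\rho)$. Thus $F\in\E$. Two independent choices of $Y_0$ prove (i). \qed

\subsection{Proof of Proposition~\ref{Strings} in case (B)}

After a rotation of the sphere we may assume that $\delta$ vanishes on $\C$. Put $\delta_\infty:=\delta(\infty)$. Divide $\mathbb R/2\mathbb Z$ into half-open arcs, one of length $\theta_i$ for each type $i$, and one \textit{blank} arc of length $\delta_\infty$ with label $\infty$. Keep the arcs of each label together. By \eqref{Data}, antipodal points have different labels.

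Let $(s_k)$ be an equidistributed sequence in $\mathbb R/2\mathbb Z$. Let $l_k:=\lfloor\ln k\rfloor+2$, let $m_k:=1$ in the thin case and $m_k:=l_k$ in the thick case, and let $d_k:=l_km_k$. At step $k$ we choose the sites of a string of length $l_k$ and multiplicity $m_k$. Their moduli lie between $R_k$ and $C^{l_k}R_k$, where $C$ depends only on $\D$ and $R_k$ is as large as we please. If one of $s_k$ and $s_k+1$ lies in the blank arc, we place on these sites one string, of the type of the other point, and call the step \textit{single}. Otherwise we place on them two strings, of the types of $s_k$ and $s_k+1$, and call the step \textit{double}. Put
\[
H(r):=\sum_kd_k\ln^+\frac r{R_k},\qquad h:=1,\qquad h_\infty:=\delta_\infty,\qquad h_a:=0\quad(a\in\C).
\]
If $R_k$ increases fast enough, this is a profile of kind (b) with $H(r)=O(\phi(r)\ln r)$. Moreover, for any set of steps, the counting function of their sites and the sum $\sum_pm_p\ln(1+r/|p|)$ over these sites both equal $\sum d_k\ln^+(r/R_k)+O(\ln r)$, the last sum being taken over these steps.

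By equidistribution and partial summation, the steps involving type $i$ carry the asymptotic proportion $\theta_i$ of $d_1+\cdots+d_k$. The single steps carry the proportion $\delta_\infty$. The corresponding statement holds for any union of types, since its complement is also a union of arcs. This gives (ii), and also (iii), with $g$ a product of factors $1-x/p$.

It remains to prove (i). Let $g_k(x):=x\prod(1-x/p)^{m_p}$, where $p$ runs over the sites of the single steps up to $k$. We construct polynomials $G_k$ with $\deg G_k<\deg g_k$, starting from $G_0=0$. At a double step, $G_k:=G_{k-1}$. At a single step the label $a$ is finite. Let $P_k$ be the polynomial of degree less than $d_k$ which interpolates
\[
\Psi:=(a-G_{k-1})/g_{k-1}
\]
to order $m_k$ at the new sites, and put $G_k:=G_{k-1}+g_{k-1}P_k$. We have $\Psi(x)=O(1/x)$ at infinity. In the variable $y=x/R_k$, the nodes lie in $1\le|y|\le C^{l_k}$, and $\Psi(R_ky)\to0$ uniformly on $|y|\ge\frac12$ as $R_k\to\infty$. Hermite's integral formula therefore shows that
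\[
|P_k(x)|\le2^{-k}(1+|x|/R_k)^{d_k}
\]
if $R_k$ is large. Hence $g_k$ and $G_k$ converge to entire functions $g_\infty$ and $G_\infty$, and the logarithms of their moduli are at most $(\delta_\infty+o(1))H$.

Let $\Pi(x):=\prod(1-x/p)^{m_p}$ over the sites of the double steps, so that $\ln|\Pi|\le(1-\delta_\infty+o(1))H$. The maps $(\Pi,\Pi G_\infty)$ and $(0,\Pi g_\infty)$ lie in $\E$ and have non-zero determinant. They satisfy the conditions of all strings. At a double step the two labels are distinct, so the $2m_k$ linear conditions at each site are independent. By Lemma~\ref{Perturb}, the system remains solvable if we move one string of each double step from $\zeta=0$ to $\zeta=\varepsilon_k$, with $\varepsilon_k\ne0$ small enough. This makes the sites distinct and does not affect (ii) or (iii). \qed

\section{Proofs of Main Results}
\label{sec:Proofs}

\subsection{Keeping, discarding and transferring pairs}

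We give each type $i$ one of the following instructions. Each instruction \textit{credits} certain values with the amount $\theta_i$.
\begin{itemize}
\item \textit{Keep.} This credits the label $a(i)$.
\item \textit{Discard.} This credits no value.
\item \textit{Transfer to $b$}, where $b\ne a(i)$. This is allowed for thick strings, and credits $b$.
\item \textit{Transfer to $b_1,b_2,b_3$}, three distinct values other than $a(i)$. This is allowed for thin strings, and credits each of the three.
\end{itemize}
Let $\gamma(a)$ be the total credit of $a$. Let $\eta$ be the sum of $\theta_i$ over the transferred types in the thin case, and let $\eta:=0$ in the thick case.

\begin{proposition}\label{Realize}
In case \textup{(A)} or \textup{(B)}, suppose that $M+\eta=1$, and let $H$ be as in Proposition~\ref{Strings}. Then there is a transcendental meromorphic function $f\notin\ker\D$ such that $T(r,f)\sim H(r)$ and, for all $a\in\Ch$,
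\[
m(r,a)=(\delta(a)+o(1))H(r),\qquad N_\D(r,a)=(\gamma(a)+o(1))H(r).
\]
In the thin case we also have $\widetilde N_\D(r,a)=(1-\delta(a)-\gamma(a)+o(1))H(r)$.
\end{proposition}

\begin{proof}
Take two independent solutions from Proposition~\ref{Strings}(i). Multiply them by the function $g$ given by (iii) for the transferred types, and replace $h$ by $h+h^*$. Now $\langle h\rangle=1$, and we have a solvable system with stronger conditions at the sites of transferred strings. At such a site, with label $a$ and multiplicity $m$, they read
\begin{equation}\label{Old}
\ell_aF=O(\zeta^{m+1}),\qquad\ell'F=O(\zeta),
\end{equation}
where $\ell'$ is a linear form independent of $\ell_a$. We perturb this system.

In a discarded string, we replace the label $a$ by a nearby value $a'$. We choose different values $a'$ for different strings, all with $\gamma(a')=0$. After multiplication by suitable constants, the functionals defining the new conditions tend to the old ones as $a'\to a$.

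In a transferred string, let $z(b)\in\C$ denote the value of $\ell'/\ell_a$ on the line $\ker\ell_b$, for $b\ne a$. In the thick case put $z_1=\cdots=z_{m+2}:=z(b)$. In the thin case, where $m+2=3$, put $z_k:=z(b_k)$. At every site of the string, with the same small $\varepsilon\ne0$, we replace \eqref{Old} by the condition that
\begin{equation}\label{New}
\Gamma_\varepsilon:=\varepsilon\,\ell'F-\zeta\,\ell_aF\quad\mbox{vanishes at }\zeta=\varepsilon z_1,\ldots,\varepsilon z_{m+2},
\end{equation}
counting multiplicities. This is the vanishing of $\varepsilon^{-1}\Gamma_\varepsilon(\varepsilon z_1)$ and of the divided differences $\Gamma_\varepsilon[\varepsilon z_1,\ldots,\varepsilon z_k]$ for $2\le k\le m+2$. As $\varepsilon\to0$, the first functional tends to the value of $\ell'F-z_1\ell_aF$ at $\zeta=0$. The $k$th tends to minus the coefficient of $\zeta^{k-2}$ in $\ell_aF$. By Cauchy's estimates the convergence is uniform for $\|F\|_0\le1$. The limits form a basis of the annihilator of \eqref{Old}.

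By Lemma~\ref{Perturb}, the new system is solvable if the perturbation of each string is small enough. We also make the perturbations so small that the points remain distinct and densities are unchanged. Each new condition is satisfied by a non-vanishing germ; for \eqref{New}, take $\ell_aF=\varepsilon$ and $\ell'F=\zeta$. Let $F$ be the solution given by Lemma~\ref{Generic}, and let $f=f_1/f_0$.

Along a kept or discarded string, $f$ takes the value $a$ or $a'$ with multiplicity at least $m$. So $c_f\ge m$ at every site but the last. Along a transferred string, suppose that $z(b)$ occurs $n$ times among the $z_k$. Since $F\ne0$ at $\zeta=\varepsilon z(b)$, \eqref{New} shows that $\ell_aF\ne0$ there, and
\[
\frac{\ell'F}{\ell_aF}=\frac\zeta\varepsilon+O\big((\zeta-\varepsilon z(b))^n\big).
\]
The left-hand side is a M\"obius transform of $f$, and $\zeta\circ\tau=\zeta$. Hence $f=b$ at this point, and $c_f\ge n$ there unless the site is the last one.

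We have thus found, for each $a$, a weighted set of $a$-points of lower density at least $\gamma(a)$, with weights at most $c_f$. The discarded strings give further such points. The credits and the discarded densities add up to
\[
\sum\theta+2\eta=2M+2\eta-\sum\delta=2-\sum\delta.
\]
So Lemma~\ref{Saturate} applies, and gives the assertions about $T(r,f)$ and $m(r,a)$. It also shows that the weights $c_f$ have total density exactly $2-\sum\delta$. The points with $f\ne a$ already have lower density at least $2-\sum\delta-\gamma(a)$, so $N_\D(r,a)=(\gamma(a)+o(1))H(r)$.

In the thin case the points we found have weight $1$, which is at most $\min\{k_f,c_f\}$. The $a$-points weighted by $\min\{k_f,c_f\}$ therefore also have density $\gamma(a)$. Their counting function is $N(r,a)-\widetilde N_\D(r,a)$, and the last assertion follows from the First Fundamental Theorem.
\end{proof}

\subsection{Proofs of Theorems \ref{ThmPair}, \ref{ThmTrunc} and \ref{ThmSlow}}

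The necessity in Theorems~\ref{ThmPair} and \ref{ThmTrunc} follows from \eqref{DR}, the theorems of Weitsman and Drasin, and Theorem~\ref{ThmObs}, which is proved in the next subsection. We turn to existence.

Suppose that $\sum\delta=2$. Then $\vartheta=0$ and $\Theta=\delta$. By \cite{Ne} there is a function $g$ of finite order with deficiencies $\delta$. Some dilate $f(x)=g(cx)$, $c\ne0$, lies outside $\ker\D$. Otherwise, fixing a large $x$ with $|\tau x|\ne|x|$ and varying $c$, we would get $g(\lambda y)\equiv g(y)$ for $\lambda=\tau x/x$, and $g$ would be constant. By \eqref{DR}, this $f$ satisfies \eqref{Goal1} and \eqref{Goal2}.

From now on $\sum\delta<2$ and $\sum\delta^{1/3}<\infty$. We use case (A) for Theorems~\ref{ThmPair} and \ref{ThmTrunc}, and case (B) for Theorem~\ref{ThmSlow}. We need the following observation.
\begin{quote}
$(*)$ If $\delta\le\Theta\le1$ and $\sum\Theta<2$, then some $\theta\ge\Theta-\delta$ satisfies \eqref{Root}, and \eqref{Data} with $M=1$.
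\end{quote}
To obtain $\delta+\theta$, add $\delta^{1/3}$ to $\Theta$ outside a finite set, chosen so large that the values stay at most $1$ and the sum stays below $2$. Then divide what is missing from $2$ equally between two new points. All but finitely many terms of \eqref{Root} are at most $\delta(a)^{1/3}$.

\textit{Pair indices.} Apply $(*)$ with $\Theta=\delta$. Then $\sum\vartheta\le2-\sum\delta=\sum\theta$. We use thick strings. Of the density $\theta(a)$ of each label $a$, assign the fraction $\vartheta(b)/\sum\theta$ to each value $b$. Keep this part if $b=a$, and transfer it to $b$ otherwise. Discard the rest. Then $\gamma=\vartheta$, and Proposition~\ref{Realize} gives \eqref{Goal1}. This proves Theorem~\ref{ThmPair} and Theorem~\ref{ThmSlow}(i).

\textit{Truncated defects.} We use thin strings, and we must arrange that $\gamma=\Theta-\delta$. If $\sum\Theta<2$, apply $(*)$, keep the density $\Theta(a)-\delta(a)$ of each label $a$, and discard the rest. If $\sum\Theta=2$ and $\delta$ has finite support, take $\theta=\Theta-\delta$ and keep everything. This proves Theorem~\ref{ThmSlow}(ii).

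In the remaining case of Theorem~\ref{ThmTrunc}, $\sum\Theta=2$ and $\delta$ has infinite support. Then $\delta<1$ everywhere, and at most one value has $\Theta=1$. By (iii) there are distinct $b_1,b_2,b_3$ with $\Theta(b_k)>\delta(b_k)$, and we can include among them the value with $\Theta=1$ if there is one. Let $S$ be the support of $\delta$ with a large finite set, containing the $b_k$, removed. Put $\eta:=\sum_S\delta^{1/3}$, $M:=1-\eta$, and
\[
\theta:=\begin{cases}
\Theta-\delta+\delta^{1/3}&\mbox{on }S,\\
\Theta-\delta-\eta&\mbox{at }b_1,b_2,b_3,\\
\Theta-\delta&\mbox{elsewhere.}
\end{cases}
\]
Then $\sum(\delta+\theta)=2+\eta-3\eta=2M$, and \eqref{Root} holds. Both $\max\delta$ and the maximum of $\Theta$ outside $\{b_1,b_2,b_3\}$ are less than $1$. So for small $\eta$ we have $\theta(b_k)>0$, $\delta<M$ and $\delta+\theta\le M$. For each $a\in S$, transfer the density $\delta(a)^{1/3}$ to $b_1,b_2,b_3$, and keep everything else. Then $\gamma=\Theta-\delta$, and Proposition~\ref{Realize} gives \eqref{Goal2}. \qed

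\subsection{Proof of Theorem~\ref{ThmObs}}

We may assume that $f$ has at least two deficient values, so that $\sigma>0$. Choose $b_1\ne b_2$ such that $\Theta_\D(a,f)=\delta(a,f)$ for all other $a$. Below, $a$ runs over the countable set consisting of $b_1$, $b_2$ and the values with $\Theta_\D(a,f)>0$. Write $f=f_1/f_0$, where $F=(f_0,f_1)$ has no zeros.

There are P\'olya peaks of order $\sigma$ \cite{DS}, that is, radii $r_k\to\infty$ with
\[
T(sr_k,f)\le(s^\sigma+o(1))T(r_k,f)\qquad\mbox{for each }s>0.
\]
We normalize functions and measures by substituting $x=r_ky$ and dividing by $T(r_k,f)$. Consider the non-negative functions
\begin{equation}\label{Chordal}
\ln\frac{\|F(x)\|}{|\ell_aF(x)|}
\quad\mbox{and}\quad
\ln\frac{\|F(x^+)\|\,\|F(x^-)\|}{|(x^+-x^-)C_F(x)|}.
\end{equation}
They are minus the logarithms of the chordal distances from $f(x)$ to $a$, and from $f(x^+)$ to $f(x^-)$. Outside a bounded set, the Riesz measure of $\ln\|F(x^+)\|+\ln\|F(x^-)\|$ is the sum of the images of the Riesz measure of $\ln\|F\|$ under $x\mapsto x^\mp$. Since $x^\pm\sim x$, Jensen's formula gives
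\[
N(r,1/C_F)\le2T((1+\varepsilon)r,f)+O(\ln r)
\]
for each $\varepsilon>0$. Hence, along a subsequence, the following normalized measures converge weakly:
\begin{itemize}
\item the Riesz measure of $\ln\|F\|$, to a measure $\mu$;
\item the $a$-points with weights $k_f$, to a measure $\alpha_a$;
\item the $a$-points with weights $\min\{k_f,c_f\}$, to a measure $\nu_a\le\alpha_a$;
\item the zeros of $C_F$, to a measure $\omega$.
\end{itemize}
For a measure $\lambda$ let $N(s,\lambda):=\int_0^s\lambda(D(0;t))\,dt/t$. Each normalized counting function has upper limit at most $2s^\sigma$ at radius $s$, and this tends to $0$ with $s$. So these functions converge to the corresponding $N(s,\cdot)$. In particular $N(s,\mu)\le s^\sigma$ and $N(1,\mu)=1$.

The normalized functions \eqref{Chordal} are bounded in $L^1_{\rm loc}$, and their Laplacians have locally bounded mass. Along a further subsequence they converge in $L^1_{\rm loc}$ to non-negative functions $v_a,d\in W^{1,1}_{\rm loc}$, with
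\begin{equation}\label{Lap}
\nabla^2v_a=2\pi(\mu-\alpha_a),\qquad\nabla^2d=2\pi(2\mu-\omega).
\end{equation}
By Jensen's formula, for almost every $s$,
\[
\langle v_a\rangle_s=N(s,\mu)-N(s,\alpha_a),\qquad\langle d\rangle_s=2N(s,\mu)-N(s,\omega).
\]

Replacing $x$ by $x^\pm$ does not change the limit $v_a$, because the rescaled shifts are injective and tend to the identity, with Jacobians tending to $1$ away from the origin. The triangle inequality for the chordal metric thus gives $\min\{v_a,v_b\}=0$ for $a\ne b$, and $d\ge v_a$, almost everywhere. Hence $d\ge\sum v_a$. Also $\omega\ge\sum\nu_a$ by \eqref{Cas}. The definition of $\Theta_\D$ gives
\begin{equation}\label{Each}
\langle v_a\rangle_s+N(s,\nu_a)\ge\Theta_\D(a,f)N(s,\mu).
\end{equation}
The right-hand sides add up to $2N(s,\mu)=\langle d\rangle_s+N(s,\omega)$. Therefore $d=\sum v_a$, $\omega=\sum\nu_a$, and equality holds in \eqref{Each}. Since $\langle v_a\rangle_s\ge\delta(a,f)N(s,\mu)$, it follows that $\nu_a=0$ for $a\ne b_1,b_2$. By \eqref{Lap}, the function
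\[
V:=\sum_{a\ne b_1,b_2}v_a=d-v_{b_1}-v_{b_2}
\]
satisfies
\[
\nabla^2V=2\pi(\alpha_{b_1}-\nu_{b_1})+2\pi(\alpha_{b_2}-\nu_{b_2})\ge0.
\]
So $V$ is a non-negative subharmonic function, and in particular $V\in W^{1,2}_{\rm loc}$.

We claim that each summand $v_a$ of $V$ is subharmonic. Almost everywhere, $\nabla v_a=\nabla V$ on $\{v_a>0\}$ and $\nabla v_a=0$ elsewhere, so $v_a\in W^{1,2}_{\rm loc}$. Let $\xi\ge0$ be a test function. Testing $\nabla^2V\ge0$ against $\xi\min\{v_a/\varepsilon,1\}$ gives
\[
\int\min\{v_a/\varepsilon,1\}\,\nabla v_a\cdot\nabla\xi\le-\frac1\varepsilon\int_{\{v_a<\varepsilon\}}\xi|\nabla v_a|^2\le0.
\]
Letting $\varepsilon\to0$ proves the claim.

For two such summands, the identity $\max\{v_a,v_b\}=v_a+v_b$ holds everywhere for the subharmonic representatives, since it holds almost everywhere. Also $v_a(y)=O(|y|^\sigma)$, because $v_a\ge0$ and $\langle v_a\rangle_s\le s^\sigma$. Finally $v_a\not\equiv0$ if $\delta(a,f)>0$.

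By the subharmonic Denjoy-Carleman-Ahlfors theorem \cite[Chapter 8]{Ha2}, if $n\ge2$ non-zero, non-negative subharmonic functions in the plane are $O(|y|^\sigma)$ and no two are positive at the same point, then $n\le2\sigma$. Hence $f$ has at most $\max\{1,2\sigma\}$ deficient values other than $b_1$ and $b_2$. \qed

\section{Discussion}
\label{sec:Disc}

The number three in Theorem~\ref{ThmTrunc}(iii) is explained by the perturbation \eqref{New}. It adds one pole per site, and thereby turns one pair into three. The truncated counting function registers all three only if they lie over three different values. Theorem~\ref{ThmObs} shows that no other construction avoids this requirement. The pair index has no truncation, so one extra pole can carry a contact of arbitrarily high order to any value. This is why Theorem~\ref{ThmPair} has no such condition.

Theorems~\ref{ThmPair} and \ref{ThmTrunc} do not treat exceptional $\delta$. That case includes the classical problem of describing the deficiencies of entire functions of finite order with infinitely many deficient values. There Weitsman's condition is not sufficient, by a theorem of Lewis and Wu; see \cite{Er92}. We have also not determined the least order at which given data can be realized, except in Theorem~\ref{ThmSlow}, where it is zero. Finally, our functions are adapted to one operator at a time. It would be interesting to know whether the pair indices for two independent shifts can be prescribed simultaneously.

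\end{document}
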